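# Connected components of spaces of composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all connected components of the space of composition operators on the Bergman space of the disc, and on every Bergman space $A^p_\omega$ with a two-sided doubling weight. The components are convex sets of symbols, described by one pointwise condition. On $H^2$ the same condition is always necessary, and it is sufficient for univalent symbols. We also show that a non-extreme symbol belongs to the component of the compact operators on $H^2$ exactly when it has no finite angular derivative.

## 1. The problem and the results

Let $\mathcal S$ be the set of holomorphic self-maps of the unit disc $\mathbb D$, and let $C_\varphi f=f\circ\varphi$. For a function space $X$, let $\mathcal C(X)=\{C_\varphi:\varphi\in\mathcal S\}$, with the operator norm topology. The problem of describing the components of $\mathcal C(X)$ goes back to Shapiro and Sundberg [SS] for $H^2$, and to MacCluer [Ma] for the Hardy and Bergman spaces.

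### Previous results

- Berkson [Be] showed that $C_\varphi$ is isolated in $\mathcal C(H^2)$ if $|\varphi|=1$ on a subset of the circle $\mathbb T$ of positive measure. Shapiro and Sundberg showed that it is not isolated if $\log(1-|\varphi|)\in L^1(\mathbb T)$, and that all compact composition operators lie in one component.
- MacCluer [Ma] showed that symbols in the same component have the same finite angular derivatives. It follows that the compact composition operators form a component on the standard Bergman spaces.
- Criteria for lying in the same component or path component of $\mathcal C(H^2)$ are known for regular symbols. These cover linear fractional maps [Bo], maps analytic across $\mathbb T$ [Ar], and maps with finite order of contact and enough boundary data [KM].
- Continuity of the particular path $t\mapsto C_{(1-t)\varphi+t\psi}$ was studied in [MT, Mo, KM, Da]. Choe, Choi, Koo and Park [CCKP] characterized it on $H^2$.
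- Gallardo-Gutiérrez, González, Nieminen and Saksman [GGNS] constructed non-compact operators in the component of the compact ones on $H^2$. They left the description of this component open.
- The components of $\mathcal C(H^\infty)$ are known [MOZ]. Compact differences have been characterized on Bergman spaces [Mo] and on $H^2$ [CCKY]. Compactness of the difference does not characterize components [Bo, MT].

### New results

Write
$$\rho(a,b)=\left|\frac{a-b}{1-\bar ab}\right|,\qquad R_\varphi(z)=\frac{1-|z|^2}{1-|\varphi(z)|^2},\qquad \varphi_t=(1-t)\varphi+t\psi .$$
Our condition on a pair $\varphi,\psi\in\mathcal S$ is
$$\sup\big\{\rho(\varphi(z),\psi(z)):\ \max(R_\varphi(z),R_\psi(z))\ge\varepsilon\big\}<1\quad\text{for every }\varepsilon>0, \tag{$*$}$$
where $\sup\emptyset=0$.

For a radial weight $\omega$, put $\hat\omega(z)=\int_{|z|}^1\omega(s)\,ds$, assumed positive. The doubling class $\mathcal D$ consists of the weights for which there are $0<\alpha\le\beta$ and $C$ with
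$$C^{-1}\Big(\frac{1-r}{1-t}\Big)^{\alpha}\le\frac{\hat\omega(r)}{\hat\omega(t)}\le C\Big(\frac{1-r}{1-t}\Big)^{\beta},\qquad 0\le r\le t<1. \tag{1}$$
It contains the standard weights $(1-|z|^2)^s$, $s>-1$, whose Bergman spaces we denote by $A^p_s$.

**Theorem A.** *Let $0<p<\infty$, $\omega\in\mathcal D$ and $\varphi,\psi\in\mathcal S$. The following are equivalent.*

1. *$C_\varphi$ and $C_\psi$ lie in the same component of $\mathcal C(A^p_\omega)$.*
2. *The path $t\mapsto C_{\varphi_t}$, $0\le t\le1$, is norm continuous.*
3. *Condition $(*)$ holds.*

*In particular, components and path components coincide. As sets of symbols, they are convex and independent of $p$ and $\omega$.*

**Theorem B.** *If $C_\varphi$ and $C_\psi$ lie in the same component of $\mathcal C(H^2)$, then $(*)$ holds. If $\varphi$ and $\psi$ are both univalent, or both have bounded derivative, then the three statements of Theorem A are equivalent on $H^2$.*

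Shapiro and Sundberg conjectured that two composition operators on $H^2$ share a component exactly when their difference is compact. The examples in [Bo, MT] refute one direction. Theorem B proves the other direction for all univalent symbols, with no boundary regularity; see the remark after Lemma 1.

**Theorem C.** *Let $\varphi\in\mathcal S$ satisfy $\log(1-|\varphi|)\in L^1(\mathbb T)$, that is, let $\varphi$ be a non-extreme point of the unit ball of $H^\infty$. Then $C_\varphi$ lies in the component of the compact operators in $\mathcal C(H^2)$ if and only if $\varphi$ has no finite angular derivative. In that case a path joins $C_\varphi$ to $C_0$.*

The logarithmic hypothesis cannot simply be removed. There are Blaschke products without finite angular derivatives [Sh], and they induce isolated operators by Berkson's theorem.

To my knowledge, the new statements are the necessity of $(*)$ for arbitrary symbols, its sufficiency on $H^2$ for univalent symbols, and the sufficiency in Theorem C. The implication (3)⇒(2) in Theorem A follows the method of [Mo]. Theorem A settles the Bergman space problem completely. I do not claim a classification on $H^2$ for arbitrary symbols.

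The starting point is the principle used by Liu, Rättyä and Wu [LRW], following Moorhouse [Mo] and Saukko [Sa]: the difference $C_\varphi-C_\psi$ behaves like $C_\varphi$ and $C_\psi$ weighted by $\rho(\varphi,\psi)$. Their method is to test on kernels and to split the disc according to the size of $\rho(\varphi,\psi)$. We use it to describe the norm topology by the quantity
$$\Lambda(\varphi,\psi)=\sup_{z\in\mathbb D}\ \rho(\varphi(z),\psi(z))\,\max(R_\varphi(z),R_\psi(z)).$$

## 2. The operator distance and $\Lambda$

Standard facts about composition operators can be found in [CM]. Let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic metric. The Schwarz–Pick lemma gives
$$R_\varphi\le M_\varphi:=\frac{1+|\varphi(0)|}{1-|\varphi(0)|}.$$
Constants $c,C>0$ may depend on the space and on an upper bound for the numbers $M_\varphi$ of the symbols involved.

Let $\omega\in\mathcal D$. Put $\tilde\omega(z)=\hat\omega(z)/(1-|z|)$ and $v(z)=(1-|z|)\hat\omega(z)$. We use two known estimates, taken from [PR] and [Pe, Lemma 2.1] as in [LRW]:
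$$\|f\|_{A^p_\omega}^p\asymp\int_{\mathbb D}|f|^p\tilde\omega\,dA,\qquad \Big\|\Big(\frac{1-|a|^2}{1-\bar a\,\cdot}\Big)^N\Big\|^p_{A^p_\omega}\asymp v(a). \tag{2}$$
The first holds for holomorphic $f$. The second holds for all $a\in\mathbb D$ when $N$ is a fixed large integer.

Put $\Delta(w)=\{w':\rho(w,w')<1/2\}$ and
$$f^\#(w)=\frac1{(1-|w|)^2}\int_{\Delta(w)}|f|^p\,dA.$$
Subharmonicity, Cauchy's estimate and Möbius invariance give
$$|f(w)|^p\le Cf^\#(w),\qquad |f(w)-f(w')|^p\le C\rho(w,w')^pf^\#(w)\quad\text{if }\rho(w,w')\le\tfrac14. \tag{3}$$
In particular $|f(w)|^p\le C\|f\|^p/v(w)$. Finally, (1) and $R_\chi\le M_\chi$ give
$$cR_\chi(z)^\beta\le\frac{\hat\omega(z)}{\hat\omega(\chi(z))}\le CR_\chi(z)^\alpha,\qquad \chi\in\mathcal S. \tag{4}$$

**Lemma 1.** *Let $X=A^p_\omega$ or $H^2$. If $C_{\chi_n}\to C_\chi$ in $\mathcal C(X)$, then $\Lambda(\chi_n,\chi)\to0$.*

*Proof.* For $H^2$, read $p=2$, $v(z)=1-|z|$, $N=1$ and $\beta=0$. Fix $\varphi,\psi\in\mathcal S$ and $z\in\mathbb D$. Put $a=\varphi(z)$ and $b=\psi(z)$. The function
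$$f_z(w)=v(a)^{-1/p}\Big(\frac{1-|a|^2}{1-\bar aw}\Big)^N\frac{w-b}{1-\bar bw}$$
has norm at most $C$. Evaluating $(C_\varphi-C_\psi)f_z$ at $z$ and using (4), we get
$$\rho(a,b)R_\varphi(z)^{(1+\beta)/p}\le C\rho(a,b)\Big(\frac{v(z)}{v(a)}\Big)^{1/p}\le C\|(C_\varphi-C_\psi)f_z\|. \tag{5}$$
By symmetry, $\Lambda(\varphi,\psi)^q\le C\|C_\varphi-C_\psi\|$ with $q=\max(1,(1+\beta)/p)$.

Applying the operators to $f(w)=w$ shows that $\chi_n(0)\to\chi(0)$. So the constant is uniform for the pairs $(\chi_n,\chi)$. ∎

*Remark.* Suppose $(*)$ fails. After possibly interchanging $\varphi$ and $\psi$, there are $\varepsilon>0$ and points $z_n$ with
$$R_\varphi(z_n)\ge\varepsilon,\qquad \rho(\varphi(z_n),\psi(z_n))\to1. \tag{6}$$
Then $|z_n|\to1$, and hence $|\varphi(z_n)|\to1$. So $f_{z_n}\to0$ weakly in $H^2$, and (5) shows that $C_\varphi-C_\psi$ is not compact. Thus a compact difference on $H^2$ implies $(*)$.

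**Lemma 2.** *If $\Lambda=\Lambda(\varphi,\psi)\le1/16$, then on $A^p_\omega$,*
$$\|C_\varphi-C_\psi\|^p\le C\big(\Lambda^{p/2}+\Lambda^{\alpha/4}\big).$$

*Proof.* We first show that for $\chi\in\mathcal S$ and $\varepsilon>0$,
$$\int_{\{R_\chi\le\varepsilon\}}(f^\#\circ\chi)\,\tilde\omega\,dA\le C\varepsilon^{\alpha/2}\|f\|^p. \tag{7}$$
By Littlewood's theorem, $C_\chi$ is bounded on $A^2_{\alpha/2-1}$, with norm controlled by $M_\chi$. Testing on reproducing kernels gives
$$\int_{\chi^{-1}(\Delta(w))}(1-|z|)^{\alpha/2-1}\,dA(z)\le C(1-|w|)^{\alpha/2+1}.$$
If $\chi(z)\in\Delta(w)$ and $R_\chi(z)\le\varepsilon$, then (4) gives
$$\tilde\omega(z)\le C\varepsilon^{\alpha/2}\,\hat\omega(w)(1-|w|)^{-\alpha/2}(1-|z|)^{\alpha/2-1}.$$
The integral of $\tilde\omega$ over these $z$ is therefore at most $C\varepsilon^{\alpha/2}(1-|w|)^2\tilde\omega(w)$. Fubini's theorem and (2) now give (7). Taking $\varepsilon=M_\chi$ also shows that $C_\chi$ is bounded on $A^p_\omega$.

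Now split the integral of $|f\circ\varphi-f\circ\psi|^p\tilde\omega$ into two parts. On the set where $\rho(\varphi,\psi)\le\sqrt\Lambda$, use the second inequality of (3), and (7) with $\varepsilon=M_\varphi$. This part is at most $C\Lambda^{p/2}\|f\|^p$.

On the complement, $R_\varphi$ and $R_\psi$ are at most $\sqrt\Lambda$. The first inequality of (3), together with (7), bounds this part by $C\Lambda^{\alpha/4}\|f\|^p$. ∎

## 3. Separating components

The set $\{R_\varphi\ge\varepsilon\}$ changes as $\varphi$ moves. A priori, the limit of $R_\varphi$ along a sequence could decay to zero inside a component, and then $\Lambda$ would give no control along that sequence. We exclude this by constructing a locally constant invariant. The construction resembles Hoffman's parametrization of Gleason parts. The final passage to almost tangential rays is MacCluer's idea [Ma].

Let $\mathbb H=\{\operatorname{Re}w>0\}$, with pseudohyperbolic distance $|w-w'|/|w+\overline{w'}|$. For $a=|a|\zeta\in\mathbb D$ with $|\zeta|=1$, put
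$$\tau_a=\frac{1-|a|}{1+|a|},\qquad \sigma_a(w)=\zeta\,\frac{1-\tau_aw}{1+\tau_aw}.$$
Then $\sigma_a$ maps $\mathbb H$ conformally onto $\mathbb D$, and $\sigma_a(1)=a$. Moreover,
$$\frac{1-|\sigma_a(w)|^2}{1-|a|^2}=\frac{(1+\tau_a)^2\operatorname{Re}w}{|1+\tau_aw|^2}\longrightarrow\operatorname{Re}w\qquad(|a|\to1), \tag{8}$$
locally uniformly in $w$.

Fix a sequence $(z_n)$ with $|z_n|\to1$ and a free ultrafilter $\mathcal U$ on $\mathbb N$. For $\chi\in\mathcal S$ define
$$r_\chi(w)=\lim_{\mathcal U}R_\chi(\sigma_{z_n}(w)),\qquad A(\chi)=\sup_{w\in\mathbb H}r_\chi(w)\le M_\chi .$$
Write $\chi\equiv\eta$ if $\lim_{\mathcal U}d(\chi(z_n),\eta(z_n))<\infty$. This is an equivalence relation. By Schwarz–Pick, it is unchanged if $z_n$ is replaced by $\sigma_{z_n}(w)$ for a fixed $w$.

**Lemma 3.** *If $\Lambda(\chi,\eta)<A(\chi)$, then $\eta\equiv\chi$ and $A(\eta)=A(\chi)$.*

*Proof.* Write $\Lambda=\Lambda(\chi,\eta)$, and choose $w_0$ with $r_\chi(w_0)>\Lambda$. At the points $\sigma_{z_n}(w_0)$, the ultralimit of $\rho(\chi,\eta)$ is at most $\Lambda/r_\chi(w_0)<1$. Hence $\eta\equiv\chi$.

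The function $\log(1-|z|^2)$ is $1$-Lipschitz for $d$, so $\log R_\chi$ is $2$-Lipschitz. Therefore $\kappa:=r_\chi(1)>0$. In particular, the points $a_n=\chi(z_n)$ satisfy $\lim_{\mathcal U}|a_n|=1$.

Consider the self-maps of $\mathbb H$
$$\Phi_n=\sigma_{a_n}^{-1}\circ\chi\circ\sigma_{z_n},\qquad \Psi_n=\sigma_{a_n}^{-1}\circ\eta\circ\sigma_{z_n}.$$
We have $\Phi_n(1)=1$. Since $\eta\equiv\chi$, the points $\Psi_n(1)$ lie in a fixed compact subset of $\mathbb H$ for all $n$ in some member of $\mathcal U$. By Montel's theorem, $\Phi_n$ and $\Psi_n$ converge along $\mathcal U$, locally uniformly, to self-maps $\Phi$ and $\Psi$ of $\mathbb H$. From (8),
$$r_\chi(w)=\kappa\frac{\operatorname{Re}w}{\operatorname{Re}\Phi(w)},\qquad r_\eta(w)=\kappa\frac{\operatorname{Re}w}{\operatorname{Re}\Psi(w)}. \tag{9}$$
The definition of $\Lambda$ gives
$$r_\chi(w)\,\frac{|\Phi(w)-\Psi(w)|}{|\Phi(w)+\overline{\Psi(w)}|}\le\Lambda. \tag{10}$$

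The Julia–Wolff–Carathéodory theorem states that, for a holomorphic self-map $F$ of $\mathbb H$, the quotient $F(w)/w$ tends to $\inf_{\mathbb H}\operatorname{Re}F(w)/\operatorname{Re}w$ as $w\to\infty$ nontangentially. By (9), these limits for $\Phi$ and $\Psi$ are the positive numbers
$$\lambda=\kappa/A(\chi),\qquad \mu=\kappa/A(\eta).$$
Put $w=se^{i\theta}$ in (10), with $|\theta|<\pi/2$, and let $s\to\infty$. We obtain
$$A(\chi)\,\frac{|\lambda-\mu|}{|\lambda e^{i\theta}+\mu e^{-i\theta}|}\le\Lambda .$$
If $\lambda\ne\mu$, letting $\theta\to\pi/2$ gives $A(\chi)\le\Lambda$, contrary to the hypothesis. So $\lambda=\mu$, and $A(\eta)=A(\chi)$. ∎

**Necessity of $(*)$ in Theorems A and B.** Suppose $(*)$ fails. Take $(z_n)$ as in (6), so that $A(\varphi)\ge\varepsilon$. Put
$$\mathcal K=\{\chi\in\mathcal S:\ \chi\equiv\varphi,\ A(\chi)=A(\varphi)\}.$$
Then $\varphi\in\mathcal K$ and $\psi\notin\mathcal K$. By Lemma 3, $\Lambda(\chi,\eta)\ge\varepsilon$ whenever $\chi\in\mathcal K$ and $\eta\notin\mathcal K$.

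By Lemma 1, both $\{C_\chi:\chi\in\mathcal K\}$ and its complement are closed in $\mathcal C(X)$, for $X=A^p_\omega$ and for $X=H^2$. Hence $C_\varphi$ and $C_\psi$ lie in different components. ∎

**End of the proof of Theorem A.** Clearly (2) implies (1), and we have just shown that (1) implies (3). Assume $(*)$, and put $R=\max(R_\varphi,R_\psi)$. Since $|\varphi_t|\le\max(|\varphi|,|\psi|)$, we have $R_{\varphi_t}\le R\le C$, and the numbers $M_{\varphi_t}$ are bounded.

If $\rho(a,b)\le r<1$, then $|a-b|\le r(1-|a|^2+|a-b|)$, so $|a-b|\le\frac{2r}{1-r}(1-|a|)$. Thus on $\{R\ge\varepsilon\}$,
$$|\varphi-\psi|\le C_\varepsilon\min(1-|\varphi|,1-|\psi|)\le C_\varepsilon(1-|\varphi_t|).$$
It follows that $\rho(\varphi_s,\varphi_t)\le C_\varepsilon|s-t|$ on that set. Hence
$$\Lambda(\varphi_s,\varphi_t)\le\max(\varepsilon,\ CC_\varepsilon|s-t|)\quad\text{for every }\varepsilon>0.$$
Lemma 2 now gives (2). ∎

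## 4. Univalent symbols on $H^2$

Let $\mathcal H_s$ be the space with norm $\|\sum a_nz^n\|^2=\sum(n+1)^s|a_n|^2$. Then $\mathcal H_{-1}$ is the unweighted Bergman space, $\mathcal H_0=H^2$, and
$$\|f\|^2_{\mathcal H_{1/4}}\asymp|f(0)|^2+\int_{\mathbb D}|f'|^2(1-|z|^2)^{3/4}\,dA.$$

**Proposition 4.** *If $\varphi,\psi\in\mathcal S$ are univalent, then the operators $C_{\varphi_t}$, $0\le t\le1$, are uniformly bounded on $\mathcal H_{1/4}$.*

The same conclusion holds if $\varphi'$ and $\psi'$ are bounded, by the chain rule and Littlewood's theorem on $A^2_{3/4}$.

**End of the proof of Theorem B.** Interpolation of weighted $\ell^2$ spaces gives
$$\|C_{\varphi_s}-C_{\varphi_t}\|_{H^2}\le\|C_{\varphi_s}-C_{\varphi_t}\|_{\mathcal H_{1/4}}^{4/5}\ \|C_{\varphi_s}-C_{\varphi_t}\|_{\mathcal H_{-1}}^{1/5}.$$
The first factor is bounded. Under $(*)$, the second tends to zero as $s\to t$, by Theorem A. ∎

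The difficulty in Proposition 4 is that $\varphi_t$ need not be univalent. We use a distortion estimate and a topological lemma.

**Lemma 5.** *If $\varphi\in\mathcal S$ is univalent, then*
$$\left|\frac{1-\overline{\varphi(z')}\varphi(z)}{1-\overline{z'}z}\right|\ge c\sqrt{R_\varphi(z)R_\varphi(z')},\qquad z,z'\in\mathbb D.$$

*Proof.* Composing with an automorphism that sends $\varphi(0)$ to $0$ changes both sides by factors controlled by $M_\varphi$. So assume $\varphi(0)=0$.

By the area formula, $C_\varphi$ is a contraction on the Dirichlet space of functions vanishing at $0$. That space has reproducing kernel $K(z,z')=-\log(1-\overline{z'}z)$. Hence
$$L(z,z')=K(z,z')-K(\varphi(z),\varphi(z'))$$
is a positive semidefinite kernel. In particular $2\operatorname{Re}L(z,z')\ge-L(z,z)-L(z',z')$. Exponentiating gives the claim. ∎

Let $U,W:\mathbb D\to\mathbb H$ be univalent, and put $V=\{|U+W|<1\}$. On $V$ we have
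$$0<\operatorname{Re}U<1,\qquad 0<\operatorname{Re}W<1,\qquad |\operatorname{Im}U+\operatorname{Im}W|<1. \tag{11}$$
Let $[z,z']$ denote the hyperbolic geodesic segment. For $F\in\{U,W\}$, say that $[z,z']$ *passes $z''$ under $F$* if $F([z,z'])$ meets the horizontal ray $F(z'')+(-\infty,0]$.

**Lemma 6.** *Let $z_1,z_2,z_3\in V$, and suppose the numbers $\operatorname{Im}U(z_i)$ are at least $10$ apart. Then some side of the geodesic triangle $z_1z_2z_3$ passes the opposite vertex under $U$ or under $W$.*

*Proof.* Suppose not. Label the points so that $\operatorname{Im}U(z_i)$ increases with $i$. By (11), $\operatorname{Im}W(z_i)$ decreases, with gaps of at least $8$. For $F\in\{U,W\}$ put
$$\Theta_F=\sum_{(i,j,k)}\big[\operatorname{Arg}(F(z_j)-F(z_k))-\operatorname{Arg}(F(z_i)-F(z_k))\big].$$
Here the sum runs over the three cyclic permutations of $(1,2,3)$, and $\operatorname{Arg}$ is the principal argument. Each argument is within $1/8$ of $\pm\pi/2$, with the sign of the corresponding imaginary part. Therefore
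$$|\Theta_U+\pi|\le\tfrac34,\qquad|\Theta_W-\pi|\le\tfrac34. \tag{12}$$

By univalence, $(W(z)-W(z'))/(U(z)-U(z'))$ extends to a zero-free holomorphic function on $\mathbb D^2$. Let $g$ be a holomorphic logarithm of it. The function $g(z,z')-g(z',z)$ is continuous, takes values in $2\pi i\mathbb Z$, and vanishes on the diagonal. So $g$ is symmetric.

By assumption, $\operatorname{Arg}(F(z)-F(z_k))$ is continuous for $z\in[z_i,z_j]$, for both choices of $F$. Consequently
$$\Theta_W-\Theta_U=\operatorname{Im}\sum_{(i,j,k)}\big[g(z_j,z_k)-g(z_i,z_k)\big].$$
The right side vanishes by symmetry of $g$. This contradicts (12). ∎

**Proof of Proposition 4.** We use the Carleson embedding theorem for $A^2_s$ [CM, §2.2]. It states that a measure $\nu$ on $\mathbb D$ with $\nu\{|w-\xi|<y\}\le Ky^{2+s}$ for all $\xi\in\mathbb T$ and $y>0$ satisfies $\int|f|^2d\nu\le C_sK\|f\|^2_{A^2_s}$. By the chain rule, it therefore suffices to prove
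$$\int_{\{|\xi-\varphi_t|<y\}}|\varphi_t'|^2(1-|z|^2)^{3/4}\,dA\le Cy^{11/4}, \tag{13}$$
uniformly in $\xi$, $y$ and $t$.

For $t=0,1$, this follows from the area formula and the bounds $R_\varphi,R_\psi\le C$. By symmetry and rotation, we may assume $0<t\le1/2$ and $\xi=1$. Put
$$U=\frac{(1-t)(1-\varphi)}{y},\qquad W=\frac{t(1-\psi)}{y}.$$
These are univalent maps into $\mathbb H$, and the domain of integration in (13) is $V=\{|U+W|<1\}$. On $V$,
$$1-|\varphi|^2\le2\operatorname{Re}(1-\varphi)\le4y,\qquad 1-|z|^2\le r_0y,\quad\text{where } r_0=4M_\varphi .$$
For $0<r\le r_0$ put $V_r=\{z\in V:1-|z|^2\ge ry\}$. Then $R_\varphi\ge r/4$ on $V_r$.

*Claim. Let $T\ge10$. If $z_1,\dots,z_{20}\in V_r$ and the numbers $\operatorname{Im}U(z_i)$ are at least $T$ apart, then $T\le Cr^{-2/3}$.*

Apply Lemma 6 to each of the $\binom{20}3=1140$ triples. There are only $2\binom{20}2=380$ choices of a segment and a map $F\in\{U,W\}$. So for some $F$, one segment $[z_i,z_j]$ passes three of the other points under $F$. Put
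$$S=|\operatorname{Im}U(z_i)-\operatorname{Im}U(z_j)|\ge T.$$

We obtain points $x_0=z_i,x_1,x_2,x_3,x_4=z_j$, in this order on the segment, with $0<\operatorname{Re}F(x_l)<1$. The numbers $\operatorname{Im}F(x_l)$ are the values of $\operatorname{Im}F$ at five different points $z_k$. By (11), the gaps
$$b_l=|\operatorname{Im}F(x_l)-\operatorname{Im}F(x_{l-1})|$$
satisfy $b_l\ge T/2$ and $\sum_l b_l\ge S/2$. In $\mathbb H$, the hyperbolic distance satisfies
$$e^{d(w,w')}\ge\frac{|w+\overline{w'}|^2}{4\operatorname{Re}w\operatorname{Re}w'}.$$
Distances add along a geodesic, so Schwarz–Pick gives
$$e^{d(z_i,z_j)}\ge\prod_{l=1}^4\frac{b_l^2}{4}\ge cT^6S^2. \tag{14}$$

In the other direction,
$$|1-\overline{\varphi(z_j)}\varphi(z_i)|\le1-|\varphi(z_j)|^2+|\varphi(z_i)-\varphi(z_j)|\le4y+2y(S+1)\le3Sy.$$
Lemma 5 yields $|1-\bar z_jz_i|\le CSy/r$. Hence
$$e^{d(z_i,z_j)}\le\frac{4|1-\bar z_jz_i|^2}{(1-|z_i|^2)(1-|z_j|^2)}\le CS^2r^{-4}.$$
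Together with (14), this proves the claim.

Take $T=C_1r^{-2/3}$, where $C_1$ exceeds the constant in the claim and $C_1r_0^{-2/3}\ge10$. Then $\operatorname{Im}U(V_r)$ is covered by $19$ intervals of length $2T$. By (11), each of $U(V_r)$ and $W(V_r)$ has area at most $38(T+1)$. Since $\varphi_t'=-y(U'+W')$, univalence of $U$ and $W$ gives
$$\int_{V_r}|\varphi_t'|^2\,dA\le Cy^2r^{-2/3}.$$

Finally put $r_n=2^{-n}r_0$, and split $V$ into the sets where $r_{n+1}y<1-|z|^2\le r_ny$. The integral in (13) is at most
$$C\sum_{n\ge0}(r_ny)^{3/4}\,y^2\,r_{n+1}^{-2/3}\le Cy^{11/4},$$
because $3/4>2/3$. ∎

## 5. The component of the compact operators on $H^2$

By the Julia–Carathéodory theorem, $\varphi$ has no finite angular derivative exactly when $R_\varphi(z)\to0$ as $|z|\to1$. The necessity in Theorem C is due to MacCluer. It also follows from $(*)$ with $\psi=0$.

For sufficiency, straight segments are not enough: the compact operators form a polygonally connected component [CCKP]. As in [GGNS], we use a path that changes the symbol along a growing arc of $\mathbb T$. The new step is to carry this out for an arbitrary non-extreme symbol.

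Let $m$ be normalized arc length, $P_z$ the Poisson kernel, and $P[\cdot]$ the Poisson integral.

**Lemma 7.** *Let $\chi,\eta\in\mathcal S$, with $|\chi|<1$ a.e. on $\mathbb T$, and let $f\in H^2$.*

*(a) For $\xi\in\mathbb T$ and $0<\delta<1$,*
$$\int_{\{|\zeta-\xi|<\delta\}}|f\circ\chi|^2\,dm\le\frac{8\delta}{1-|\chi((1-\delta)\xi)|}\|f\|^2.$$

*(b) If $|\eta-\chi|\le\lambda(1-|\chi|)$ a.e. on $E\subset\mathbb T$, with $\lambda\le1/4$, then*
$$\int_E|f\circ\eta-f\circ\chi|^2\,dm\le C\lambda^2\|f\|^2.$$

*Proof.* Let $u=P[|f|^2]$. Then $|f(w)|^2\le u(w)\le2\|f\|^2/(1-|w|)$. Since $u\circ\chi$ is positive and harmonic,
$$\int_{\mathbb T}(u\circ\chi)P_z\,dm\le u(\chi(z)). \tag{15}$$
For (a), take $z=(1-\delta)\xi$. On the given arc, $P_z\ge1/(4\delta)$.

For (b), Harnack's inequality gives $|f|^2\le3u(w)$ on the disc with centre $w$ and radius $(1-|w|)/2$. By Cauchy's estimate,
$$|f(w')-f(w)|^2\le C\lambda^2u(w)\quad\text{if }|w'-w|\le\lambda(1-|w|).$$
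Now use (15) with $z=0$. ∎

Fix $\varphi$ as in Theorem C, and put $h=1-|\varphi|$ on $\mathbb T$. Call $a\in\mathbb T$ *good* if
$$\int_{\mathbb T}|\log h(\zeta)|\,|\zeta-a|^{-1/2}\,dm(\zeta)<\infty.$$
Since $\log h\in L^1$, Fubini's theorem shows that almost every point is good.

**Lemma 8.** *Let $J$ be an open arc with distinct good endpoints. There is $G\in H^\infty$ with $\|G\|_\infty\le1$ such that $G$ extends continuously to $J$, is real and positive on $J$, and satisfies $|G|=h$ a.e. on $\mathbb T\setminus J$.*

*Proof.* Label the endpoints $a,b$ and choose $\theta$ so that $e^{i\theta}(z-a)/(z-b)$ maps $\mathbb D$ onto the upper half-plane and $J$ onto the negative axis. Let $k$ be its square root with values in the first quadrant. Then $k$ maps $J$ onto the positive imaginary axis, and the complementary open arc onto $(0,\infty)$. On $\mathbb T$,
$$\frac{|k'(\zeta)|}{1+|k(\zeta)|^2}\le\frac1{2\sqrt{|\zeta-a|\,|\zeta-b|}}.$$
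Since $a$ and $b$ are good, the even function $H(x)=\log h(k^{-1}(|x|))$ is integrable against $dx/(1+x^2)$. The outer function in the upper half-plane with boundary modulus $e^H\le1$ is
$$O(w)=\exp\Big(\frac2{\pi i}\int_0^\infty\frac{w}{x^2-w^2}H(x)\,dx\Big).$$
It is positive on the positive imaginary axis. Take $G=O\circ k$. ∎

**Proof of sufficiency in Theorem C.** Assume $R_\varphi(z)\to0$ as $|z|\to1$.

*Construction of the path.* Choose a countable dense set of good points. Let $J_1,J_2,\dots$ be all the open arcs with distinct endpoints in this set, and let $G_j$ be given by Lemma 8. Put $\ell(\zeta)=|1-\zeta|/3$ and $b_j=\sup_{J_j}\ell$. For $0\le t\le1$ define
$$g_t=\sum_{j\ge1}2^{-j-1}(t-b_j)_+\,G_j,\qquad \chi_t=(1-g_t)\varphi .$$
Then $\chi_0=\varphi$ and $\|\chi_t-\chi_s\|_\infty\le|t-s|$.

On $\mathbb T$ write $g_t=p_t+e_t$, where
$$p_t=\sum_{j\ge1}2^{-j-1}(t-b_j)_+\,\mathbf 1_{J_j}G_j .$$
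The function $p_t$ is lower semicontinuous, and $0\le p_t\le1/2$. The arcs $J_j$ form a base for the topology of $\mathbb T$, so $p_t(\zeta)>0$ exactly when $\ell(\zeta)<t$. By Lemma 8,
$$|e_t|\le h/2,\qquad|e_t-e_s|\le|t-s|\,h/2\quad\text{a.e.} \tag{16}$$

Thus $|1-g_t|\le1+h/2$ a.e. on $\mathbb T$. Since $P[h]\le1-|\varphi|$ in $\mathbb D$, we get $|1-g_t|\le1+\frac12(1-|\varphi|)$ in $\mathbb D$. Hence
$$1-|\chi_t|\ge\tfrac12(1-|\varphi|)\quad\text{in }\mathbb D\text{ and a.e. on }\mathbb T. \tag{17}$$
In particular $\chi_t\in\mathcal S$, and $|\chi_t|<1$ a.e. on $\mathbb T$. We also have
$$|\chi_t|\le(1-p_t)(1-h)+h/2\le1-p_t\quad\text{a.e. on }\mathbb T. \tag{18}$$

*Continuity.* Fix $s\in[0,1]$ and $\varepsilon>0$. The set $\{\ell=s\}$ has at most two points. Let $B$ be its open $\delta$-neighbourhood in $\mathbb T$. By Lemma 7(a), (17) and the assumption on $R_\varphi$, we can choose $\delta$ so that
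$$\int_B|f\circ\chi_t|^2\,dm\le\varepsilon^2\|f\|^2\quad\text{for all }t\in[0,1],\ f\in H^2. \tag{19}$$

The complement of $B$ is the union of two compact sets, $K_-\subset\{\ell<s\}$ and $K_+\subset\{\ell>s\}$, either of which may be empty.

On $K_-$, lower semicontinuity gives $p_s\ge c_0>0$. So by (18),
$$|\chi_t-\chi_s|\le c_0^{-1}|t-s|(1-|\chi_s|)\quad\text{a.e. on }K_-.$$
On $K_+$, we have $p_t=p_s=0$ when $t$ is close to $s$. So by (16) and (17),
$$|\chi_t-\chi_s|\le|t-s|(1-|\chi_s|)\quad\text{a.e. on }K_+.$$
Lemma 7(b) and (19) give
$$\limsup_{t\to s}\|C_{\chi_t}-C_{\chi_s}\|\le2\varepsilon.$$
Hence $t\mapsto C_{\chi_t}$ is continuous.

*The endpoint.* Since $\ell\le2/3$, the lower semicontinuous function $p_1$ is positive on all of $\mathbb T$, and so has a positive minimum. By (18), $\|\chi_1\|_\infty<1$. Lemma 7(b), with $E=\mathbb T$, shows that $r\mapsto C_{r\chi_1}$ is continuous on $[0,1]$. This joins $C_{\chi_1}$ to the rank-one operator $C_0$ and completes the proof. ∎
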